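# The Galois group of a random tridiagonal matrix is the full symmetric group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bary-Soroker, Garzoni and Sodin proved, under the extended Riemann hypothesis, that the characteristic polynomial of a random integer tridiagonal matrix has Galois group $A_n$ or $S_n$ with high probability. They asked whether $A_n$ can be excluded. We exclude it unconditionally, for every distribution they consider. If the distribution is not supported on a proper arithmetic progression, the exceptional probability is exponentially small, which is optimal. Together with the recently proved zero-free half-plane for Dedekind zeta functions, this shows that the group is $S_n$ without assuming the Riemann hypothesis.

## 1. Introduction

Let $V_1,V_2,\dots$ be independent, identically distributed, non-constant integer-valued random variables with
$$\mathbb P(|V_1|\ge k)\le B(\log k)^{-b}\qquad(k\ge3)\tag{1}$$
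for some $B,b>0$. Let $P=P_n\in\mathbb Z[\lambda]$ be the characteristic polynomial of the $n\times n$ tridiagonal matrix with diagonal $V_1,\dots,V_n$ and with $1$ on the two adjacent diagonals. Its roots are real and simple. Let $G_n\le S_n$ be its Galois group over $\mathbb Q$.

The *span* $m$ is the greatest common divisor of the differences of atoms of $V_1$. For example, $m=1$ for every Bernoulli law on $\{0,1\}$ and for the uniform law on any interval.

### Previous results

Bary-Soroker, Garzoni and Sodin [BGS, Theorem 1], following a strategy of Breuillard and Varjú [BrV], proved under the extended Riemann hypothesis (ERH) that $G_n\in\{A_n,S_n\}$ with probability at least $1-Ce^{-cn}$. They left the exclusion of $A_n$ open. I know of no earlier result giving $\mathbb P(G_n=S_n)\to1$ for any fixed law, even under ERH.

Two later developments are relevant. The first concerns a different model, polynomials with independent bounded coefficients. For it, Blachar, Breuillard and Kozma [BBK] proved that the discriminant is a square with probability $O(1/\log n)$, provided that the coefficient law has Rényi entropy (of order 2) greater than 12.

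The second is the quasi-Riemann hypothesis. Building on [OA], Cureton and Thorner [CT, Theorem 1.1] proved the following with $\kappa=1/32$; see also Liu [Liu].

> **(Z)** There is an absolute $\kappa>0$ such that, for every number field $L$, the function $\zeta_L(s)$ has no zero with $\operatorname{Re}s>1-\kappa$.

### New results

The constants $C,c>0$ below depend on the law of $V_1$, and $n\ge2$.

**Theorem A.** *The probability that $G_n$ contains no transposition is at most*

1. *$Ce^{-cn}$ if $\gcd(m,n+1)=1$, and so for all $n$ if $m=1$;*
2. *$C(\log n)/n$ in all cases.*

*The same bounds therefore hold for the probability that $\operatorname{disc}P_n$ is a square.*

Theorem A uses neither ERH nor (Z).

**Theorem B.** *If $\gcd(m,n+1)=1$, and in particular if $m=1$, then*
$$\mathbb P(G_n=S_n)\ge1-Ce^{-cn}.$$
*In all cases, $\mathbb P(G_n=S_n)\ge1-C(\log n)/n$ and $\mathbb P(G_n\supseteq A_n)\ge1-Ce^{-cn}$.*

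The main contribution is Theorem A. The statement (Z), whose proofs are at present in preprint form, is used only in Section 9, where it replaces ERH in a routine way. Under ERH, Theorem B follows directly from Theorem A and [BGS].

The exponential bounds are optimal up to the constants. Indeed, the diagonal is constant with probability at least $e^{-Cn}$, and then $G_n$ is abelian, with no transposition for large $n$. I do not obtain an exponential bound for excluding $A_n$ when $\gcd(m,n+1)>1$.

### Method

If $G_n$ has no transposition, then modulo every ramified prime $P$ has a triple root or two multiple roots. This observation is also central in Bhargava's work [Bh]. We show that such primes, apart from those dividing $m$, contribute at most $e^{\eta n}$ to the discriminant, outside an exponentially unlikely event. This contradicts Minkowski's bound.

There are two main tools. One is a spectral gap that is uniform over finite quotients of $\mathbb Z[\lambda]$ (Section 3). The other is a geometric sieve, in the sense of Ekedahl and Poonen [Ek, Po], which reaches primes far too large for equidistribution (Section 4). Its proof adapts the degree reduction by random sampling of Guth and Katz [GK].

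## 2. Notation

Fix a finite set $\mathcal V$ of atoms whose differences have greatest common divisor $m$. Let $\alpha>0$ be a lower bound for their masses. We take $n$ large. An event is *rare* if its probability is at most $Ce^{-cn}$, where the constants may depend on the law and on fixed parameters such as $\varepsilon,\eta$.

We sometimes assume that
$$|V_j|\le2^H\quad\text{for all }j.\tag{$B_H$}$$
Conditioning on $(B_H)$ keeps the variables i.i.d. and, for large $H$, does not decrease the masses on $\mathcal V$. For $H=e^{\eta n}$ it discards only a rare event, by (1). We call this *truncation*. The constants in Section 3 and Proposition 4.1 depend only on $\mathcal V$ and $\alpha$, so truncation does not affect them.

Put
$$U(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\quad U^-(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix},\quad U=U(\lambda),\quad T_v=\begin{pmatrix}\lambda-v&-1\\1&0\end{pmatrix},$$
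and $\Phi_k=T_{V_k}\cdots T_{V_1}$. The three-term recurrence gives $P=\det(\Phi_n\mathbf e_1,\mathbf e_2)$. A vector is *unimodular* if its entries generate the unit ideal.

For $g\in\mathbb F_p[\lambda]$ write $|g|=p^{\deg g}$. Let $D_p$ be the squarefull part of $P\bmod p$, that is, the product of the prime powers $g^e\,\|\,P\bmod p$ with $e\ge2$. Call $p$ *degenerate* if $p\nmid m$ and $\deg D_p\ge3$.

## 3. A uniform spectral gap

For $N$ coprime to $m$, let $G_0=\mathrm{SL}_2(\mathbb Z/N)$ and $\Gamma_N=\langle G_0,U\rangle\le\mathrm{SL}_2((\mathbb Z/N)[\lambda])$. For a unitary representation $\pi$ of $\Gamma_N$ put $M=\mathbb E\,\pi(T_{V_1})$. A vector $f$ is *$\varepsilon$-invariant* under a set if $\|gf-f\|\le\varepsilon$ for each $g$ in that set. For measures we use the $\ell^1$ norm.

**Lemma 3.1.** *If $\|M^4\|>1-\varepsilon^2$ with $\varepsilon\le1/2$, there is a unit vector $f$ such that $f$, $Uf$ and $U^2f$ are $O(\varepsilon)$-invariant under $G_0$.*

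*Proof.* Choose a unit vector $f_0$ with $\|M^4f_0\|>1-\varepsilon^2$, and put $f_j=M^jf_0$. For $0\le j\le3$,
$$\mathbb E\|T_{V_1}f_j-f_{j+1}\|^2=\|f_j\|^2-\|f_{j+1}\|^2\le2\varepsilon^2.$$
Hence $T_vf_j=f_{j+1}+O(\varepsilon)$ for $v\in\mathcal V$. Since $T_vT_{v'}^{-1}=U(v'-v)$ and $T_v^{-1}T_{v'}=U^-(v'-v)$, the vectors $f_1,f_2,f_3$ are $O(\varepsilon)$-invariant under $U(m)$ and $U^-(m)$.

Bourgain and Varjú [BoV, Theorem 1] proved that the Cayley graphs of the reductions modulo all integers of a finitely generated Zariski-dense subgroup of $\mathrm{SL}_2(\mathbb Z)$ form an expander family. Apply this to $\langle U(m),U^-(m)\rangle$, which maps onto $G_0$. It follows that $f_1,f_2,f_3$ are $O(\varepsilon)$-invariant under $G_0$, uniformly in $N$. As $T_v\in UG_0$, we get $f_2=Uf_1+O(\varepsilon)$ and $f_3=Uf_2+O(\varepsilon)$. Take $f=f_1/\|f_1\|$. ∎

Let $\mathbb K$ be an algebraic closure of $\mathbb F_p((1/\lambda))$, with its absolute value. Call a $\Gamma_p$-set *anchored* if it has an equivariant map to the set of nonempty finite subsets of $\mathbb P^1(\mathbb K)$.

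**Lemma 3.2.** *Let $\nu$ be a finite discrete measure on an anchored set. If $\nu$ and $U\nu$ are $\varepsilon$-invariant under $\mathrm{SL}_2(\mathbb F_p)$, then $\nu$ has mass at most $6\varepsilon$.*

*Proof.* Spreading each atom uniformly over its finite subset, we may assume that $\nu$ is a measure on $\mathbb P^1(\mathbb K)$, of mass $s$. Let $\mathcal B=\{|x|>1\}\cup\{\infty\}$. The sets $\mathcal B$, $\{|x|<1\}$ and $\{|x-1|<1\}$ are disjoint $\mathrm{SL}_2(\mathbb F_p)$-translates. So $\nu(\mathcal B)$ and $(U\nu)(\mathcal B)$ are at most $s/3+\varepsilon$. Since $U$ maps the complement of $\mathcal B$ into $\mathcal B$, we get $s\le2s/3+2\varepsilon$. ∎

The next lemma is a multiplicity argument of Sarnak–Xue type [SX]; compare [Mo]. Let $\Pi_0$ and $\Pi_1$ denote averaging over $\mathrm{SL}_2(\mathbb F_p)$ and over $U(\mathbb F_p\lambda)$.

**Lemma 3.3.** *Let $p$ be odd and let $D\in\mathbb F_p[\lambda]$ have degree $d\ge1$. Let $\sigma$ be an irreducible representation of $G=\mathrm{SL}_2(\mathbb F_p[\lambda]/D)$ that does not factor through reduction modulo a proper divisor of $D$. Then*
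$$\dim\sigma\ge\prod_{g^e\|D}\frac{|g|^e}{3}\ge(p/3)^d,\qquad\|\sigma(\Pi_0\Pi_1\Pi_0)\|\le Cp^{-1/3},$$
*with $C$ absolute.*

*Proof.* For the dimension bound, $\sigma$ is a tensor product over the prime powers in $D$, so we may take $D=g^e$. Put $A=\mathbb F_p[\lambda]/g^e$. The kernel of reduction modulo $g^{e-1}$ is generated by conjugates of $U(g^{e-1}A)$. So $\sigma|_{U(A)}$ contains a character $\chi$ that is nontrivial on the minimal ideal $g^{e-1}A$. Conjugation by diagonal matrices produces the characters $\chi(t^2\,\cdot)$. There are $|A^\times|/2\ge|A|/3$ distinct ones.

For the norm bound put $\ell=3d$. Then $(\Pi_0\Pi_1\Pi_0)^\ell$ is the average of
$$\gamma=g_0U(a_1\lambda)g_1\cdots U(a_\ell\lambda)g_\ell,$$
with independent uniform $g_i\in\mathrm{SL}_2(\mathbb F_p)$ and $a_i\in\mathbb F_p$.

Consider the $(p+1)$-regular tree of $\mathrm{SL}_2(\mathbb F_p((1/\lambda)))$, with standard vertex $o$. A polynomial matrix of degree $j$ moves $o$ by distance $2j$. The group $\mathrm{SL}_2(\mathbb F_p)$ is transitive on the neighbours of $o$. The group $U(\mathbb F_p\lambda)$ fixes one neighbour and moves $o$ to $p$ different vertices. Thus $\gamma o$ is the endpoint of a walk of $2\ell$ steps in which each path has probability at most $p^{-2\ell}$.

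At most $4^\ell(p+1)^{\ell-j}$ paths end at a given vertex at distance $2j$, since exactly $\ell-j$ steps must lead away from that vertex. Using the last factor $g_\ell$, we obtain
$$\mathbb P(\gamma=\gamma_0)\le2\cdot8^\ell p^{-\ell-j-3}\qquad\text{if }\deg\gamma_0=j\le\ell.$$

Now count the matrices $\gamma_0=\begin{pmatrix}a&b\\c&e\end{pmatrix}\ne1$ of degree $j$ with $\gamma_0\equiv1\pmod D$. Necessarily $j\ge d$. There are at most $p^{j-d+1}$ choices of $a$. The determinant forces $a+e\equiv2\pmod{D^2}$, leaving at most $1+p^{j-2d+1}$ choices of $e$. If $ae\ne1$, the equation $bc=ae-1$ has at most $4^jp$ solutions. If $ae=1$, then $a=e=1$ and there are at most $2p^{j-d+1}$ matrices. The total is at most $3\cdot4^jp^3(p^{j-d}+p^{2j-3d})$.

Summing over $j\le\ell$ and including $\gamma_0=1$ gives $\mathbb P(\gamma\equiv1\bmod D)\le C^dp^{-3d}$. As $|G|\le p^{3d}$, the trace of the positive operator $(\Pi_0\Pi_1\Pi_0)^\ell$ on $\ell^2(G)$ is at most $C^d$. Therefore $\dim\sigma\cdot\|\sigma(\Pi_0\Pi_1\Pi_0)\|^{3d}\le C^d$. ∎

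Fix $p_0\ge7$ such that this norm is at most $1/2$ for $p\ge p_0$. Call $p$ *good* if $p\ge p_0$ and $p\nmid m$.

**Proposition 3.4.** *Let $A=\prod_pA_p$ be a finite quotient of $\mathbb Z[\lambda]$ of order coprime to $m$, decomposed into $p$-primary parts. Let $\pi$ be an irreducible representation of $\mathrm{SL}_2(A)$. Suppose that for some $p$, either*

- *$p$ is good and $\pi$ is nontrivial on $\mathrm{SL}_2(A_p)$, or*
- *$\pi$ is nontrivial on the kernel of $\mathrm{SL}_2(A_p)\to\mathrm{SL}_2(A_p/p^3)$.*

*Then $\|M^4\|\le1-c$, with $c>0$ independent of $A$ and $\pi$.*

*Proof.* Suppose that $\|M^4\|>1-\varepsilon^2$, and take $f$ from Lemma 3.1 with $N=|A|$. We bound $\varepsilon$ from below. For $t\in\mathbb Z_p^\times$ let $h=\operatorname{diag}(t,t^{-1})\in\mathrm{SL}_2(A_p)$. Then $f$ is $O(\varepsilon)$-invariant under
$$h\cdot U^{-1}h^{-1}U=U((1-t^2)\lambda)\in\mathrm{SL}_2(A_p).\tag{2}$$
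Let $k\ge0$ be least such that $\pi|_{\mathrm{SL}_2(A_p)}$ factors modulo $p^{k+1}$.

Suppose that $k=0$, so that $p$ is good. Since $p\ge7$, every element of $\mathbb F_p$ is a difference of two nonzero squares. By (2), $f$ is $O(\varepsilon)$-invariant under $U(\mathbb F_p\lambda)$. Thus $\Pi_0\Pi_1\Pi_0f=f+O(\varepsilon)$, and Lemma 3.3 gives $\varepsilon\gg1$.

Suppose that $k\ge1$; note that $k\ge3$ if $p=2$. We use the relative property (T) argument of Burger and Shalom [Bu, Sh]. The map $X\mapsto1+p^kX$ sends the additive group $\mathfrak g=\mathfrak{sl}_2(\mathbb F_p[\lambda])$ onto the kernel of $\mathrm{SL}_2(A_p/p^{k+1})\to\mathrm{SL}_2(A_p/p^k)$. So $\mathfrak g$ acts on the space of $\pi$. By irreducibility and the choice of $k$, it has no nonzero invariant vector.

Every element of $p^k\mathbb Z_p$ has the form $1-t^2$. By (2), $f$ is therefore $O(\varepsilon)$-invariant under all $(a\lambda+b)E_{12}\in\mathfrak g$. Three $\mathrm{SL}_2(\mathbb F_p)$-conjugates of $E_{12}$ span $\mathfrak{sl}_2(\mathbb F_p)$. Hence $f$ is $O(\varepsilon)$-invariant under the subgroup $\mathfrak g_1$ of matrices of degree at most $1$.

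Let $\mathcal O=\mathbb F_p[[1/\lambda]]$. The characters of $\mathfrak g$ are
$$X\mapsto\exp\big(2\pi i\operatorname{res}\operatorname{tr}(XY)/p\big),\qquad Y\in M_2(\lambda^{-1}\mathcal O)/\text{scalars},$$
where $\operatorname{res}$ is the coefficient of $\lambda^{-1}$. Those trivial on $\mathfrak g_1$ are represented by $Y\in M_2(\lambda^{-3}\mathcal O)$. Let $\nu$ be the restriction to these characters of the spectral measure of $f$. It has mass $1-O(\varepsilon)$ and no mass at $0$.

For such $Y$, the matrix $UYU^{-1}$ still lies in $M_2(\lambda^{-1}\mathcal O)$, so it represents the translated character. The spectral measures of $f$ and $Uf$ are $O(\varepsilon)$-invariant under $G_0$. Hence so are $\nu$ and $U\nu$, for the conjugation action on non-scalar matrices over $\mathbb K$ modulo addition of scalars. This set is anchored by taking eigenlines. Lemma 3.2 gives $\varepsilon\gg1$. ∎

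**Corollary 3.5.** *Let $A=\mathbb Z[\lambda]/\mathfrak a$ be finite, of order coprime to $m$.*

*(a) Suppose that all primes dividing $|A|$ are good. If $\mathrm{SL}_2(A)$ acts transitively on $\Omega$ and $x,y\in\Omega$, then*
$$\mathbb P(\Phi_kx=y)=|\Omega|^{-1}+O(e^{-ck}).$$
*In particular, $\mathbb P(P\in\mathfrak a)\le|A|^{-1}+Ce^{-cn}$.*

*(b) Let $Q=\prod_{p\mid|A|}p^3$, and let $g$ be uniform in $A$ and independent of $P$. The laws of $P$ and $P+Qg$ in $A$ are at total variation distance at most $C|A|e^{-cn}$.*

*Proof.* For (a), apply Proposition 3.4 to the functions of mean zero on $\Omega$. For the last assertion take $\Omega=\mathbb P^1(A)$, which has at least $|A|$ elements.

For (b), let $K$ be the kernel of reduction modulo $Q$ in $\mathrm{SL}_2(A)$. Proposition 3.4 applies on the orthogonal complement of the $K$-invariant functions on $A^2$. So the law of $\Phi_n\mathbf e_1$ is within $Ce^{-cn}$ of its $K$-average in $\ell^2$. The $K$-orbit of a unimodular $x$ is $x+QA^2$. This is clear for $x=\mathbf e_1$ because $Q$ is nilpotent, and follows in general by normality. ∎

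## 4. A geometric sieve

**Proposition 4.1.** *Assume $(B_H)$ with $H\ge n$, and let $X\ge2$. Each of the following events has probability at most $CH^C(X^{-1}+e^{-n})^c$.*

- *(I) For a given good prime $p\le2^H$, the polynomial $P\bmod p$ has a repeated irreducible factor $g$ with $|g|\ge X$.*
- *(II) For some good prime $p\ge X$, $P$ has a root of multiplicity at least $3$ in $\overline{\mathbb F}_p$.*
- *(III) For some good prime $p\ge X$, $P$ has two distinct multiple roots in $\overline{\mathbb F}_p$.*

We treat the cases together. Let $(r_1,\dots,r_s)$ be $(2)$, $(3)$ or $(2,2)$ respectively. Put $r=\sum r_i$ and $R=\mathbb Z[\lambda_1,\dots,\lambda_s]$. In each case we impose $r$ conditions over a base of dimension $r-1$. The base is $R/p$ in case (I) and $R$ otherwise.

### 4.1. Counting components

The *size* of a nonzero integer polynomial $f$ is $\deg f+\log_2\|f\|_1$; the zero polynomial has size $0$. Call a prime ideal of $R$ *$H$-bounded* if it is one of the following:

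- zero or maximal;
- principal, with a generator of size at most $H$;
- of height $2$, containing two coprime elements of size at most $H$.

**Lemma 4.2.** *Let $H\ge2$, let $\mathfrak p$ be $H$-bounded and not maximal, and let $f\notin\mathfrak p$ have size at most $H$. There are at most $H^{O(1)}$ primes minimal over $(\mathfrak p,f)$, and all are $O(H)$-bounded.*

*Proof.* The case $s=1$ follows from the case $s=2$ by extension of ideals, so let $s=2$. By taking resultants, an ideal containing two coprime elements of size at most $H$ contains nonzero polynomials $\rho_i\in\mathbb Z[\lambda_i]$, $i=1,2$, of size $O(H^2)$.

If $\mathfrak p=0$, the primes in question are generated by the irreducible factors of $f$. There are at most $H$ of these, and they have size $O(H)$ by Gelfond's inequality.

If $\mathfrak p=(g)$, they have height $2$ and contain the coprime pair $f,g$. Those meeting $\mathbb Z$ trivially are kernels of evaluation at pairs of roots of $\rho_1,\rho_2$. If one contains a prime $p$, then $p$ divides $\rho_1$ or $\rho_2$, since otherwise $R/(p,\rho_1,\rho_2)$ is finite. It then equals $(p,h)$, where $h$ is an irreducible factor of one of $f,g$ that is nonzero modulo $p$. This leaves $H^{O(1)}$ possibilities.

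If $\mathfrak p$ has height $2$, the primes in question are maximal. When $\mathfrak p=(p,h)$ we have $\deg h\le H$, and Bézout's theorem applies. Otherwise $R/\mathfrak p=\mathbb Z[\vartheta_1,\vartheta_2]$ with $\rho_i(\vartheta_i)=0$, and we may take the $\rho_i$ primitive. Let $a$ be the product of their leading coefficients. Then $\beta=a^{\lceil H\rceil}f(\vartheta_1,\vartheta_2)$ is a nonzero algebraic integer. Its norm lies in $\beta\mathbb Z[\beta]$ and has absolute value at most $\exp(H^{O(1)})$. So there are $H^{O(1)}$ possible residue characteristics, each with at most $\deg\rho_1\deg\rho_2$ maximal ideals. ∎

### 4.2. Jets

A *point* is a maximal ideal $z$ of $R$. Embed $R/z$ in $\overline{\mathbb F}_p$, and let $\theta_i$ be the image of $\lambda_i$. In case (I) we consider only points containing the given prime $p$, and put $q=|R/z|$. In the other cases put $q=p$.

Call $z$ *admissible* if $p$ is good, $q\ge X$, and the $\theta_i$ are distinct. The inadmissible points are exactly those containing a certain fixed element $t\in R$.

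For $u=(a,b)\in\mathbb Z[\lambda]^2$, let $J(u)\in R^{2r}$ list the Taylor coefficients of $a$ and $b$ at $\lambda_i$ of orders less than $r_i$, for $1\le i\le s$. Define
$$j(u)=\prod_ib(\lambda_i)^{r_i}\cdot\big(1,\ \text{the corresponding Taylor coefficients of }a/b\big)\in R^{r+1}.$$
Then $j(u)=\varphi(J(u))$ for a fixed polynomial map $\varphi$ over $\mathbb Z$. Taking $b=1$ shows that $F\circ\varphi\ne0$ for every nonzero form $F$ in $r+1$ variables over any field.

Say that unimodular vectors $w,u$ *meet at $z$* if $\det(w,u)$ vanishes in
$$\bar A=\overline{\mathbb F}_p[\lambda]\Big/\prod_i(\lambda-\theta_i)^{r_i}.$$
In that case $w=\psi u$ over $\bar A$ for some $\psi\in\bar A$, and so $j(w)=\prod_i\psi(\theta_i)^{r_i}\,j(u)$ at $z$. Consequently, for any form $F$ over $R$,
$$w,u\text{ meet at }z\ \text{ and }\ F(j(u))\in z\quad\Longrightarrow\quad F(j(w))\in z.\tag{3}$$

Put $\varepsilon_k=X^{-1}+e^{-k}$. Halving $k$ changes only the constants in a bound of the form $C\varepsilon_k^c$.

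**Lemma 4.3.** *Let $z$ be admissible and let $x,y\in\mathbb Z[\lambda]^2$ be unimodular.*

*(a) The vectors $\Phi_kx$ and $y$ meet at $z$ with probability at most $C\varepsilon_k^c$.*

*(b) A nonzero polynomial of degree at most $E$, where $E\ge1$, on $\bar A^2=\overline{\mathbb F}_p^{\,2r}$ vanishes at $\Phi_kx$ with probability at most $CE^C\varepsilon_k^c$.*

*Proof.* Let $A$ be the image of $\mathbb F_p[\lambda]$ in $\bar A$. It has at most two maximal ideals, with residue fields of size at least $q$. Part (a) is Corollary 3.5(a) on $\mathbb P^1(A)$.

For (b) we may assume that $E\le q/2$. The ring $A$ is an $\mathbb F_q$-subspace of $\bar A$ that spans it; in case (I), it equals $\mathbb F_q[\lambda]/(\lambda-\theta_1)^2$. The $\mathrm{SL}_2(A)$-orbit $\Omega$ of $x$ consists of all unimodular vectors, so it is more than half of $A^2$. By the Schwartz–Zippel lemma, our polynomial does not vanish on all of $\Omega$.

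It therefore suffices to prove that $\mathbb P(\Phi_kx\in\mathcal Z)\le C(\deg\mathcal Z)^C\varepsilon_k^c$ for every irreducible subvariety $\mathcal Z\not\supseteq\Omega$ of $\bar A^2$. We use induction on $\dim\mathcal Z$, as in escape from subvarieties [EMO].

If $\mathcal Z$ is $\mathrm{SL}_2(A)$-invariant, it misses $\Omega$. Otherwise it has at least $q/3$ translates, by the dimension bound in Lemma 3.3. Split $\Phi_k=\Psi\Phi'$ into halves, and let $\Psi'$ be an independent copy of $\Psi$. By Cauchy–Schwarz,
$$\mathbb P(\Phi_kx\in\mathcal Z)^2\le\mathbb P(\Phi'x\in\Psi^{-1}\mathcal Z\cap\Psi'^{-1}\mathcal Z).$$
The two translates coincide with probability at most $C\varepsilon_k^c$, by Corollary 3.5(a). When they differ, their intersection is empty or has components of smaller dimension and of total degree at most $(\deg\mathcal Z)^2$. Apply the induction hypothesis to these components. ∎

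### 4.3. Proof of Proposition 4.1

We prove the following by induction on $\dim R/\mathfrak p\le3$. The proposition is the case $k=n$, $x=\mathbf e_1$, $y=\mathbf e_2$, with $\mathfrak p=(p)$ in case (I) and $\mathfrak p=0$ otherwise.

> **Claim.** Assume $(B_H)$ with $H\ge\max(2,k)$. Let $\mathfrak p$ be an $H$-bounded prime, containing $p\le2^H$ in case (I). Let $x,y$ be unimodular, with entries of size at most $H$. Then the probability $\delta$ that $\Phi_kx$ and $y$ meet at some admissible $z\supseteq\mathfrak p$ satisfies $\delta\le CH^C\varepsilon_k^c$.

Dimension zero is Lemma 4.3(a). Assume that the dimension is positive and that $\delta>0$, so that $t\notin\mathfrak p$. In the rest of this proof, "point" means "admissible point containing $\mathfrak p$".

Split $\Phi_k=\Phi''\Phi'$ into halves, and put $w=\Phi'x$ and $u=\Phi''^{-1}y$. These vectors are independent and their entries have size $O(H^2)$. Also
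$$\det(\Phi_kx,y)=\det(\Phi''w,y)=\det(w,u).$$
Let $u_1,\dots,u_N$ be independent copies of $u$, independent of $w$. We choose $N$ below.

*An auxiliary form.* Let $\mathcal B_\ell$ be the image in $R/\mathfrak p$ of the polynomials of degree less than $\ell$ in each variable and with coefficients of absolute value less than $2^\ell$. Splitting the exponents and the binary digits into halves gives $|\mathcal B_{2\ell}|\le|\mathcal B_\ell|^8$.

Choose $E=O(N^{1/r})$ such that there are more than $8N$ monomials of degree $E$ in $r+1$ variables. For a suitable $\ell=O(EH^2)$, every form of degree $E$ with coefficients in $\mathcal B_\ell$ takes a value in $\mathcal B_{2\ell}$ at each $j(u_i)$. By the pigeonhole principle, two such forms have the same $N$ values. Subtracting them, we obtain a form $F$ over $R$, depending only on the $u_i$, with
$$F\not\equiv0\pmod{\mathfrak p},\qquad F(j(u_i))\in\mathfrak p\quad(1\le i\le N).$$
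Moreover, $F(j(w))$ has size at most $\Delta=CH^2N^{1/r}$.

*Two estimates.* There is $\gamma=C\Delta^C\varepsilon_k^c$ with the following properties.

(i) Fix $w$, and fix $f\notin\mathfrak p$ of size at most $\Delta$. Then $u$ meets $w$ at a point containing $f$ with probability at most $\gamma$. This follows from Lemma 4.2 and the induction hypothesis, applied to $\Phi''w$ and $y$.

(ii) $\mathbb P(F(j(w))\in\mathfrak p)\le\gamma$. To see this, condition on $F$. Since $R$ is a Jacobson ring, some maximal ideal $z\supseteq\mathfrak p$ avoids both $t$ and a coefficient of $F$. Apply Lemma 4.3(b) to $F\circ\varphi$ at $z$.

*Conclusion.* Suppose that $\gamma<\delta/4$. Let $\delta(w)$ be the conditional probability, given $w$, that $u$ meets $w$ at some point. We have $\mathbb P(\delta(w)\ge\delta/2)\ge\delta/2$. By (ii), the event
$$\mathcal A=\{\delta(w)\ge\delta/2,\ F(j(w))\notin\mathfrak p\}$$
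has probability at least $\delta/4$. By (3), on $\mathcal A$ there is an element $f\notin\mathfrak p$ of size at most $\Delta$, namely $F(j(w))$, that lies in every point at which $w$ meets any $u_i$.

Now fix $w$ with $\delta(w)\ge\delta/2$, and fix $f\notin\mathfrak p$ of size at most $\Delta$. By (i), each $u_i$ independently has probability at least $\delta/4$ of meeting $w$ at a point that does not contain $f$. The number of possible $f$ modulo $\mathfrak p$ is at most $p^{\Delta+1}$, $e^{O(\Delta^2)}$ or $e^{O(\Delta^3)}$ in the three cases. In every case it is at most $\exp(O(H\Delta^{r-1}))$. Therefore
$$\mathbb P(\mathcal A)\le\exp\big(C_1H^7N^{1-1/r}-\delta N/4\big).$$
Take $N=\lceil(C_2H^7/\delta)^r\rceil$ with $C_2$ large. The right side is then at most $e^{-\delta N/8}<\delta/4$, a contradiction.

So for this $N$ we have $\delta\le4\gamma\le C(H/\delta)^C\varepsilon_k^c$. Rearranging proves the claim. ∎

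**Corollary 4.4.** *For every $\eta>0$, it is rare that there are a good degenerate prime $p$ and an irreducible $g\mid D_p$ with $|g|\ge e^{\eta n}$.*

*Proof.* Truncate at $H=e^{\eta'n}$ with $\eta'$ small, and use (I). For each good $p\le2^n$ the probability is at most $Ce^{-c_1n}$, with $c_1\in(0,1)$ independent of $p$. Sum this over $p<e^{c_1n/2}$. By (II) and (III), with a smaller $\eta'$, it is rare that any larger prime is degenerate. ∎

## 5. A fixed prime

The primes below $p_0$ need a separate argument. In this section $p\nmid m$ is fixed, and we work modulo $p$.

**Proposition 5.1.** *For every $\varepsilon>0$, the event $\deg D_p\ge\varepsilon n$ is rare.*

By uniqueness of continued fractions, the direction of $\Phi_k\mathbf e_1$ determines $V_1,\dots,V_k$ modulo $p$. So does the direction of $\Phi_k^{-1}\mathbf e_2$. Hence
$$\text{each of these vectors has a given direction with probability at most }(1-\alpha)^k.\tag{4}$$

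For $u\in\mathbb F_p[\lambda]^2$ put $\hat u=(u,\det(u',u))\in\mathbb K^3$, where the prime denotes $d/d\lambda$. Give the coordinates $(a,b,W)$ of $\mathbb K^3$ the weights $1,1,2$.

**Lemma 5.2.** *If $F\in\mathbb K[a,b,W]$ is nonzero and homogeneous of weight $E$, and $w=\Phi_k\mathbf e_1$, then $\mathbb P(F(\hat w)=0)\le C_Ee^{-ck}$.*

*Proof.* The group $\Gamma_p$ acts on $\mathbb K^3$ by
$$g(u,W)=(gu,\ W+\det(g'u,gu)),$$
and $g\hat u=\widehat{gu}$. It permutes the *cones*, by which we mean zero sets of irreducible weighted homogeneous polynomials. Let $O$ be the orbit of $\hat{\mathbf e}_1$.

*Step 1: the set of ordered pairs of distinct cones is anchored.* Let their equations $F_1,F_2$ have weights $d_1,d_2$ and degrees $k_1,k_2$ in $W$. If $k_1=k_2=0$, put $\rho=F_1F_2$. Otherwise put $\rho=\operatorname{Res}_W(F_1,F_2)$. This is a nonzero binary form of degree $d_1k_2+d_2k_1-2k_1k_2$, which is positive because $d_i\ge\max(1,2k_i)$. In both cases $\rho$ vanishes on the intersection of the cones. Its zero set in $\mathbb P^1(\mathbb K)$ is equivariant, since resultants are unchanged by translation of $W$.

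*Step 2: no cone contains $O$.* The eigenvalues $\mu^{\pm1}$ of $T_0$ lie in a separable extension of $\mathbb F_p(\lambda)$, to which the derivation extends. Write $\mathbf e_1=\xi_++\xi_-$ as a sum of eigenvectors. Then
$$u_i=T_0^{pi}\mathbf e_1=\mu^{pi}\xi_++\mu^{-pi}\xi_-$$
satisfies $u_i'=\Theta u_i$, where $\Theta$ is the linear map with $\Theta\xi_\pm=\xi_\pm'$. The $u_i$ have infinitely many directions. So a cone containing $O$ must be the cone $W=\det(\Theta u,u)$. Since $O$ contains $(1,0,0)$, $(0,1,0)$ and $(1,1,0)$, the quadratic form $\det(\Theta u,u)$ is zero. But $O$ also contains $(\lambda,1,1)$, a contradiction.

*Step 3: a spectral gap.* Let $\Omega$ be the set of cones meeting $O$. We claim that $\|M^4\|<1$ on $\ell^2(\Omega)$. Otherwise take $f$ from Lemma 3.1 with $\varepsilon$ small, and put $\nu=|f|^2$. By Step 1 and Lemma 3.2, the off-diagonal part of $\nu\otimes\nu$ has mass $O(\varepsilon)$. So $\nu$ has an atom $\mathcal Z$ of mass $1-O(\varepsilon)$, and $G_0$ fixes each of $\mathcal Z$, $U\mathcal Z$, $U^2\mathcal Z$. If $U\mathcal Z\ne\mathcal Z$, the unit mass at $(\mathcal Z,U\mathcal Z)$ contradicts Lemma 3.2. Thus $\mathcal Z$ is $\Gamma_p$-invariant and contains $O$, contrary to Step 2.

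*Step 4.* Let $\mathcal Z\in\Omega$ be a component of $\{F=0\}$. With the notation of Lemma 4.3,
$$\mathbb P(\hat w\in\mathcal Z)^2\le\mathbb P(\Phi'\hat{\mathbf e}_1\in\Psi^{-1}\mathcal Z\cap\Psi'^{-1}\mathcal Z).$$
By Step 3, the two cones coincide with probability $O(e^{-ck})$. If they differ, the event confines $\Phi'\mathbf e_1$ to $O(E^2)$ directions, by Step 1. Now apply (4). ∎

*Proof of Proposition 5.1.* Since $D_p$ divides $\gcd(P,P')^2$, it suffices to bound
$$\delta=\mathbb P(\deg\gcd(P,P')\ge\varepsilon n).$$
Fix an even $E\ge16/\varepsilon$ and put $N=E^2/2$. Split $\Phi_n=\Phi''\Phi'$ into halves. Put $w=\Phi'\mathbf e_1$, and take independent copies $u_1,\dots,u_N$ of $\Phi''^{-1}\mathbf e_2$. Let $f_i=\det(w,u_i)$ and $g_i=\gcd(f_i,f_i')$. By Jensen's inequality, all the $g_i$ have degree at least $\varepsilon n$ with probability at least $\delta^N$.

There are $(E+1)^2>2N$ monomials of weight $2E$. By linear algebra over $\mathbb F_p$, there is a nonzero $F$ of weight $2E$, with coefficients in $\mathbb F_p[\lambda]$ of degree less than $2En$, that vanishes at every $\hat u_i$. Choose it depending only on the $u_i$. Then $\deg F(\hat w)<4En$, and $F(\hat w)=0$ is rare by Lemma 5.2.

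Complete $u_i$ to a basis $u_i,u_i^*$ such that $w=\psi u_i+f_iu_i^*$. Modulo $g_i$ we have $w\equiv\psi u_i$ and $\det(w',w)\equiv\psi^2\det(u_i',u_i)$. Hence $g_i\mid F(\hat w)$. If $F(\hat w)\ne0$ and all $\deg g_i\ge\varepsilon n$, then
$$8En\le\sum_i\deg g_i\le\deg\operatorname{lcm}(g_1,\dots,g_N)+\sum_{i<j}\deg\gcd(g_i,g_j)\le4En+\sum_{i<j}\deg\gcd(f_i,f_j).$$
So some pair $f_i,f_j$ has a common divisor $D$ of degree at least $n/N^2$. We show that this is rare.

Given $w$ and $u_i$, the divisor bound in $\mathbb F_p[\lambda]$ leaves $e^{o(n)}$ choices of $D$. Put $\ell=\lfloor n/(2N^2)\rfloor$, and condition also on all but the last $\ell$ variables defining $u_j$. Then $f_j=\det(x,y)$, where $x$ is fixed and unimodular and $y$ is distributed as $\Phi_\ell^{-1}\mathbf e_2$. If two values $y,\tilde y$ both give $D\mid f_j$, then $D\mid\det(y,\tilde y)$. This determinant has degree less than $2\ell\le\deg D$, so it is zero. By (4), $D\mid f_j$ has conditional probability at most $(1-\alpha)^\ell$.

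Thus $\delta^N\le Ce^{-cn}$. Since $N$ is fixed, the proposition follows. ∎

## 6. The squarefull parts at degenerate primes

**Proposition 6.1.** *(a) For every $\varepsilon>0$, the event $\prod_{p\text{ degenerate}}|D_p|>e^{\varepsilon n}$ is rare.*

*(b) The probability that some prime $p\ge n$ is degenerate is $O(1/n)$.*

*Proof.* By Proposition 5.1, it suffices to consider good primes. A *pattern* is a family $(E_p)$ of monic squarefull polynomials $E_p\in\mathbb F_p[\lambda]$ of degree at least $3$, indexed by a finite set of good primes. Its *norm* is $\prod|E_p|$. By Corollary 3.5(a), a pattern of norm $Z$ divides $P$ with probability at most $Z^{-1}+Ce^{-cn}$.

Squarefull polynomials have the form $a^2b^3$, so there are at most $2p^{\lfloor d/2\rfloor}$ monic ones of degree $d$. Hence
$$\sum_{E_p}|E_p|^{-7/8}=O(p^{-3/2}),\qquad\sum_{E_p}|E_p|^{-1}=O(p^{-2}).\tag{5}$$
In particular, the sum of $Z^{-7/8}$ over all patterns converges. So there are $O(Y)$ patterns of norm at most $Y$.

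Put $X=e^{\eta n}$ with $\eta$ small, and discard the rare event of Corollary 4.4. Consider the pattern $(D_p)$ over the good degenerate primes. It can be built from the empty pattern by steps that multiply the norm by at most $X^4$. We introduce a new prime with a factor $g^2$ (where $\deg g\ge2$), $g^3$ or $g_1^2g_2^2$. We enlarge an existing $E_p$ by a factor $g$ or $g^2$.

So if this pattern has norm at least $X$, some pattern of norm in $[X,X^5]$ divides $P$. That has probability $O(X^{-1/8}+X^5e^{-cn})$, which proves (a).

If $p\ge n$ is degenerate, a single $E_p$ of norm at most $X^4$ divides $P\bmod p$. By (5), the total probability is $O(1/n+X^4e^{-cn})$, which proves (b). ∎

## 7. The discriminant at degenerate primes

Because of wild ramification, a bound on $\deg D_p$ is not yet enough. We need the following stronger statement.

**Proposition 7.1.** *For every $\eta>0$, the event*
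$$\prod_{p\text{ degenerate}}p^{v_p(\operatorname{disc}P)}\ge e^{\eta n}$$
*is rare.*

**Lemma 7.2.** *If $h\in\mathbb Z_p[\lambda]$ is a Haar-random monic polynomial of degree $N\ge1$, then $\mathbb E|\operatorname{disc}h|_p^{-1/4}\le p^{CN}$, with $C$ absolute.*

*Proof.* Let $L$ be an étale $\mathbb Q_p$-algebra of degree $N$, with discriminant $d_L$. Outside a null set, the characteristic polynomial map on $\mathcal O_L$ is $|\operatorname{Aut}L|$-to-one onto $\{h:\mathbb Q_p[\lambda]/h\cong L\}$. Factoring it through the $N$ conjugates shows that its Jacobian has absolute value $|d_L|_p^{1/2}|\operatorname{disc}h|_p^{1/2}$. Since $|\operatorname{disc}h|_p\le|d_L|_p$, the expectation is at most
$$b_N=\sum_L\frac{|d_L|_p^{3/4}}{|\operatorname{Aut}L|}.$$
Let $a_N$ be the same sum restricted to fields. Then $\sum b_Nx^N=\exp(\sum a_Nx^N)$.

Fix a residue degree $f$ and a ramification index $e$ with $ef=N$, and put $q=p^f$. Let $k$ be the unramified extension of degree $f$. Serre's mass formula [Se], in the form in which it is proved there, says that a Haar-random Eisenstein polynomial $\sum c_i\lambda^i$ of degree $e$ over $k$ generates a given totally ramified $L/k$, up to isomorphism, with probability $q^{e-1-d}/|\operatorname{Aut}_kL|$. Here $d$ is the exponent of the different, so that $|d_L|_p=q^{-d}$ and
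$$d=\min_{1\le i\le e}\big(e\,v_p(ic_i)+i-1\big).$$
The contribution of $(e,f)$ to $a_N$ is therefore at most $q^{1-e}\,\mathbb Eq^{d/4}$.

If $p\nmid e$, then $d=e-1$. If $p\mid e$, then $d\ge ej$ forces $v_p(c_i)\ge j$ for the at least $e/2$ indices $i<e$ prime to $p$. In both cases $\mathbb P(d\ge ej)\le q^{-e(j-1)/2}$. Thus
$$\mathbb Eq^{d/4}\le\sum_{j\ge0}q^{e(j+1)/4-e(j-1)/2}\le7q^e.$$
Hence $a_N\le7Np^N$. Evaluating at $x=1/(2p)$ gives $b_N\le e^{14}(2p)^N$. ∎

**Lemma 7.3.** *The ring $\mathbb Z[\lambda]$ has at most $N^2$ ideals of index $N$.*

*Proof.* For such an ideal $I$, let $a_i>0$ generate the coefficients of $\lambda^i$ in its elements of degree at most $i$. Then $a_i\mid a_{i-1}$ and $\prod a_i=N$. Such sequences correspond to abelian groups of order $N$, so there are at most $N$ of them.

Let $I_{<i}$ be the set of elements of $I$ of degree less than $i$. The ideal is determined by successively choosing $f_i=a_i\lambda^i+\cdots$ modulo $I_{<i}$, subject to $(a_{i-1}/a_i)f_i-\lambda f_{i-1}\in I_{<i}$. Two choices differ by an $(a_{i-1}/a_i)$-torsion element of an abelian group with $i$ generators. So there are at most $\prod_{i\ge1}(a_{i-1}/a_i)^i=N$ choices in all. ∎

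*Proof of Proposition 7.1.* We may assume that $\eta$ is small. Put $Y=e^{\eta n}$, and let $\varepsilon$ be much smaller than $\eta$. Fix a nonempty finite set $\mathcal S$ of primes not dividing $m$. For $p\in\mathcal S$ fix nonconstant monic $E_p\in\mathbb F_p[\lambda]$, with $Z=\prod|E_p|\le e^{\varepsilon n}$. There are at most $e^{2\varepsilon n}$ such families, since $Z$ determines the degrees.

Let $\Lambda=\prod_{p\in\mathcal S}\mathbb Z_p[\lambda]$. Consider the monic $f\in\Lambda$ of degree $n$ such that, for each $p\in\mathcal S$, the polynomial $E_p$ divides $f\bmod p$ and is coprime to the cofactor. Hensel's lemma gives a monic factor $h_p\in\mathbb Z_p[\lambda]$ of $f$ lifting $E_p$. Let $\mathcal E$ be the set of those $f$ for which
$$\prod_{p\in\mathcal S}|\operatorname{disc}h_p|_p^{-1}\ge Y.$$
We claim that
$$\mathbb P(P\in\mathcal E)\le Z^CY^{-1/4}+CY^5Z^{11}e^{-cn}.\tag{6}$$
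When $f=P$ and $E_p=D_p$, we have $v_p(\operatorname{disc}h_p)=v_p(\operatorname{disc}P)$. So summing (6) over the families and using Proposition 6.1(a) proves the proposition.

To prove (6), we partition $\mathcal E$ into few sets, each defined by a congruence of small modulus. Let $\mathcal M$ be the set of maximal ideals $(p,g)$ of $\Lambda$ with $g\mid E_p$, and let $\mathfrak r$ be their product. The part of $\Lambda/(f,f')$ supported on $\mathcal M$ is $\prod_p\mathbb Z_p[\lambda]/(h_p,h_p')$. Its order, possibly infinite, is $\prod_p|\operatorname{disc}h_p|_p^{-1}$.

Fix an enumeration of the ideals of finite index in $\Lambda$. For $f\in\mathcal E$, start with $I_0=\Lambda$. While $I_i$ has index less than $Y$, consider the ideals $I'\subset I_i$ with $I_i/I'\cong\Lambda/\mathfrak m$ for some $\mathfrak m\in\mathcal M$. Let $I_{i+1}$ be the first of these that contains $f$ and $f'$. One exists because $I_i/(f,f')$ has nonzero localization at some $\mathfrak m\in\mathcal M$. The final ideal $I=I(f)$ has index in $[Y,YZ]$. By Lemma 7.3, there are at most $(YZ)^3$ possibilities for it.

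We have $[I:\mathfrak rI]\le Z^2$. Indeed, the image of $I$ in $\mathbb Z_p[\lambda]/h_p$ is generated over $\mathbb Z_p$ by $\deg E_p$ elements. So $I/(\mathfrak rI+f\Lambda)$ has order at most $Z$. The image of $f\Lambda$ in $I/\mathfrak rI$ has order at most $|\Lambda/\mathfrak r|\le Z$.

Define the ideal
$$\mathfrak b_I=\{\phi\in\Lambda:\ \phi,\phi'\in\mathfrak rI,\ \text{ and }E_p^2\mid\phi\bmod p\text{ for all }p\in\mathcal S\}.$$
Its index is at most $Y^2Z^8$, and the primes dividing the index are exactly those of $\mathcal S$. Every ideal tested in the construction of $I(f)=I$ contains $\mathfrak rI$. Hence any monic polynomial of degree $n$ congruent to $f$ modulo $\mathfrak b_I$ lies in $\mathcal E$ and produces the same chain. So membership in $\{f\in\mathcal E:I(f)=I\}$ depends only on $f\bmod\mathfrak b_I$.

Let $g\in\Lambda$ be an independent Haar-random polynomial of degree less than $n$, and put $Q=\prod_{p\in\mathcal S}p^3$. Since $\mathfrak b_I$ has index at most $2^n$, the powers $1,\dots,\lambda^{n-1}$ span $\Lambda/\mathfrak b_I$, and $g$ is uniform there. Apply Corollary 3.5(b) to each $\mathfrak b_I$ and sum over $I$:
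$$\mathbb P(P\in\mathcal E)\le\mathbb P(P+Qg\in\mathcal E)+CY^5Z^{11}e^{-cn}.$$

Finally, condition on $P$. We may assume that it has the required factorizations modulo the primes of $\mathcal S$. Multiplication of monic factors that are coprime modulo $p$ has unit Jacobian. So the factors $h_p$ of $P+Qg$ are independent, and each is uniform on a residue class modulo $p^3$. Their joint density with respect to Haar measure is at most $Z^3$. Lemma 7.2 and Markov's inequality give $\mathbb P(P+Qg\in\mathcal E)\le Z^CY^{-1/4}$. This proves (6). ∎

## 8. Proof of Theorem A

An inertia group at $p$ fixes every root of $P$ whose reduction is a simple root. Thus
$$\deg D_p\le2\quad\Longrightarrow\quad\text{inertia at }p\text{ is trivial or generated by a transposition.}\tag{7}$$

### Part 1

Assume that $\gcd(m,n+1)=1$. The algebra $K=\mathbb Q[\lambda]/P$ is a product of totally real fields. Let $d_K$ be the product of their discriminants, which divides $\operatorname{disc}P$.

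First consider $p\mid m$. All the $V_j$ are congruent to one integer $v$ modulo $p$. With $\lambda-v=t+t^{-1}$,
$$P\equiv t^{-n}\,\frac{t^{2n+2}-1}{t^2-1}\pmod p.$$
If $p$ is odd, then $p\nmid2n+2$, so $P$ is separable modulo $p$ and $p\nmid d_K$. If $p=2$, then $n$ is even and every root of $P\bmod2$ has multiplicity exactly $2$. So the ramification indices $e$ above $2$ are at most $2$. The exponents of the different are at most $e-1+ev_2(e)\le3e/2$. Hence $v_2(d_K)\le3n/2$.

Suppose that $G_n$ contains no transposition. By (7), every prime dividing $d_K$ but not $m$ is degenerate. By Proposition 7.1, outside a rare event,
$$\log d_K\le\frac n{10}+\frac{3n}2\log2<1.2\,n.\tag{8}$$

On the other hand, Minkowski's bound says that a totally real field of degree $d$ has discriminant at least $(d^d/d!)^2$. This is at least $e^{3d/2}$ for $d\ge d_0$, where $d_0$ is absolute.

Fix a good prime $p$. The irreducible factors of $P$ over $\mathbb Q$ of degree less than $d_0$ have all their roots modulo $p$ in a fixed finite set. So their total degree is at most $\deg D_p+O(1)$. By Proposition 5.1, this is at most $n/10$ outside a rare event. Then $\log d_K\ge1.35\,n$, contradicting (8). ∎

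### Part 2

Here we look for a single simply ramified prime, in the spirit of [BBK]. For a prime $p\ge n$ and $0\le a<p$, let $\chi_{p,a}$ be the indicator of the event
$$p\mid P'(a),\qquad v_p(P(a))=1.$$
It depends only on $P$ modulo $(p,\lambda-a)^2$, an ideal of index $p^3$. Put $X_p=\sum_a\chi_{p,a}$.

If $X_p\ge1$ and $p$ is not degenerate, the Hensel factor lifting $D_p$ is an Eisenstein quadratic in $\lambda-a$. By (7), $G_n$ then contains a transposition. In view of Proposition 6.1(b), it suffices to prove, for $y=e^{\eta n}$ with $\eta$ small, that
$$\mathbb P(X_p=0\text{ for all }n\le p\le y)=O\big((\log n)/n\big).\tag{9}$$

We use Selberg's sieve. Consider the model in which the reductions of $\Phi_n\mathbf e_1$ modulo the ideals $(p,\lambda-a)^2$ are independent uniform unimodular vectors. In this model the $\chi_{p,a}$ are independent, with mean $\beta_p=(p-1)/(p^2(p+1))$.

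Define a multiplicative function on squarefree integers by
$$h(p)=\frac{p\beta_p}{1-\beta_p}=\frac1p+O(p^{-2}).$$
Let $\mathcal D$ be the set of squarefree $d\le y$ with no prime factor below $n$. Put
$$\xi_d=\prod_{p\mid d}\Big(1-\frac{X_p}{p\beta_p}\Big),\qquad\Sigma=\sum_{d\in\mathcal D}h(d).$$
In the model, the $\xi_d$ are orthogonal and $\mathbb E\xi_d^2=1/h(d)$.

Expand $\xi_d\xi_{d'}$ into products of the $\chi_{p,a}$. The coefficients have total absolute value at most $y^{O(1)}$. Each product depends on $P$ modulo an ideal of index at most $y^6$. By Corollary 3.5(a), the true expectation of $\xi_d\xi_{d'}$ differs from the model expectation by $O(y^Ce^{-cn})$.

On the event in (9), every $\xi_d$ equals $1$. Its probability is therefore at most
$$\Sigma^{-2}\,\mathbb E\Big(\sum_{d\in\mathcal D}h(d)\xi_d\Big)^2\le\Sigma^{-1}+O(y^Ce^{-cn}).$$
Finally,
$$\Sigma\prod_{p<n}(1+h(p))\ge\sum_{d\le y\text{ squarefree}}h(d)\gg\log y.$$
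By Mertens' theorem, $\Sigma\gg n/\log n$. This proves (9). ∎

## 9. Proof of Theorem B

By Theorem A, it remains to show that $G_n\not\supseteq A_n$ is rare. By the classification of finite simple groups, a $6$-transitive subgroup of $S_n$ contains $A_n$. Let $\omega\ge1$ be the number of orbits of $G_n$ on ordered $6$-tuples of distinct roots. We bound $\mathbb E\omega$ by the method of [BrV, BGS], with (Z) in place of ERH.

Put $\sigma=1-\kappa/2\ge3/4$. For every number field $L$, the statement (Z) and the standard local estimates for zeros [LO, Lemmas 5.4 and 5.6] give
$$\frac{\zeta_L'}{\zeta_L}(\sigma+it)\ll\log|d_L|+[L:\mathbb Q]\log(|t|+2).$$
Move the Perron integral with kernel $x^s/(s(s+1))$ to the line $\operatorname{Re}s=\sigma$. This yields, uniformly in $L$,
$$\sum_{N\mathfrak a\le x}\Lambda_L(\mathfrak a)\Big(1-\frac{N\mathfrak a}x\Big)=\frac x2+O\big(x^\sigma([L:\mathbb Q]+\log|d_L|)\big),\tag{10}$$
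where $\Lambda_L$ is the von Mangoldt function of $L$.

Assume $(B_H)$, so that $\log\operatorname{disc}P=O(n^2H)$. For each orbit take the field $L$ generated by one of its tuples. The degrees of these fields sum to at most $n^6$. The root discriminant of a compositum is at most the product of the root discriminants. Hence $\sum_L\log|d_L|=O(n^8H)$.

Let $R_p$ be the number of ordered $6$-tuples of distinct roots of $P$ in $\mathbb F_p$. For $p\nmid\operatorname{disc}P$, it equals the total number of prime ideals of norm $p$ in the fields $L$. Sum (10) over these fields. The terms whose norm is not prime, or divides $\operatorname{disc}P$, contribute $O(n^6\sqrt x\log x+n^8H)$. Therefore
$$\sum_{p\le x}R_p\Big(1-\frac px\Big)\log p\ge\frac{\omega x}2-O(n^8Hx^\sigma).$$

By Corollary 3.5(a), $\mathbb ER_p\le1+Cp^6e^{-cn}$ for good $p$. The finitely many other primes contribute $O(1)$ to the sum. Taking expectations, and using (10) for $L=\mathbb Q$, we obtain
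$$\mathbb P(\omega\ge2)\le\mathbb E\omega-1\ll n^8Hx^{\sigma-1}+x^6e^{-cn}.$$
Choose $x=e^{cn/12}$ and truncate at $H=x^{(1-\sigma)/2}$. Then $\omega\ge2$ is rare, as required. ∎
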